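\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cited}{Lemma}
\renewcommand{\thecited}{\Alph{cited}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{2n-1}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Bilinear multipliers and rough singular integrals]{Bilinear Fourier Multipliers and Rough Singular Integrals via a Single Paraproduct Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 42B20}
\keywords{Bilinear Fourier multiplier, Rough singular integral, Paraproduct, Carleson measure}

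\begin{abstract}
We give a short proof of two theorems of Dosidis, Park and Slav\'ikov\'a: their sharp logarithmic criterion for bilinear Fourier multipliers, with all its endpoints, and their bound for bilinear rough singular integrals. The second is obtained under the weaker hypothesis $\Omega\in L\log L$, recently shown to suffice by Cen. Both follow from one paraproduct estimate, proved with Plancherel's theorem, a Carleson measure, atoms and interpolation. No shifted square or maximal function, vector-valued inequality, wavelet expansion or earlier bilinear multiplier theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

An integrable function $K$ on $\R^{2n}$ generates, through its dilates $K_k=2^{2nk}K(2^k\cdot)$, the bilinear operator
\begin{equation}\label{E:B}
\B(f_1,f_2)(x):=\sum_{k\in\Z}\int_{\R^{2n}}K_k(y_1,y_2)f_1(x-y_1)f_2(x-y_2)\,dy_1dy_2 .
\end{equation}
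Formally, this is the Fourier multiplier operator with symbol $\sum_k\wh K(2^{-k}\cdot)$. We consider two cases. In the first, $\wh K$ is supported in an annulus. In the second, $K$ is a dyadic piece of a rough homogeneous kernel. Dosidis, Park and Slav\'ikov\'a \cite{DPS} found a sharp boundedness criterion in the first case and applied it to the second. Our purpose is to derive both results from one elementary estimate.

Throughout the paper,
\[
1\le p,p_1,p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad p_3:=p',\qquad
\lambda_0:=\max_{1\le i\le 3}\frac1{p_i}.
\]
We write $H^1$ for the Hardy space and $H^q=L^q$ for $1<q\le\infty$. The target space is $Y^p=L^p$ for $p<\infty$, and $Y^\infty=BMO$. The class $\mathscr S_0$ consists of the Schwartz functions with all moments zero. The size of $K$ is measured by
\[
D_\lambda(K):=\int_{\R^{2n}}|K(y)|\big(\log(e+|y|)\big)^\lambda\,dy .
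\]
For linear multipliers, conditions of this kind go back to Baernstein and Sawyer \cite{BaS} and Seeger \cite{Se}. The bilinear criterion is \cite[Theorem 2]{DPS}.

\begin{theorem}\label{T:mult}
Let $\lambda\ge\lambda_0$. There is a constant $C=C(n,p_1,p_2)$ such that
\begin{equation}\label{E:mult}
\|\B(f_1,f_2)\|_{Y^p}\le C D_\lambda(K)\|f_1\|_{H^{p_1}}\|f_2\|_{H^{p_2}}
\end{equation}
for all $K\in L^1(\R^{2n})$ with $\wh K$ supported in $\{1/2\le|\xi|\le2\}$ and all Schwartz functions $f_i\in H^{p_i}$. If $\lambda<\lambda_0$, then no constant $C$ has this property, even for $f_1,f_2\in\mathscr S_0$.
\end{theorem}

The proof in \cite{DPS} uses sharp bounds for shifted square functions, vector-valued inequalities for Peetre's maximal function, and a discrete characterization of $H^p$ and $BMO$. Haar \cite{Haar} extended the theorem to multilinear operators, using shifted maximal functions as well.

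\medskip

We turn to rough kernels. Let $\sigma$ be the normalized surface measure on $\Sph$. For $\Omega\in L^1(\sigma)$ with mean zero, set
\[
T_\Omega(f_1,f_2)(x):=\mathrm{p.v.}\int_{\R^{2n}}\frac{\Omega(y/|y|)}{|y|^{2n}}f_1(x-y_1)f_2(x-y_2)\,dy .
\]
The space $L(\log L)^\alpha$ carries the Luxemburg norm of $t(\log(e+t))^\alpha$.

\begin{theorem}\label{T:rough}
Let $1<p_1,p_2\le\infty$ and $1\le p<\infty$. There is a constant $C=C(n,p_1,p_2)$ such that
\[
\|T_\Omega(f_1,f_2)\|_{L^p}\le C\|\Omega\|_{L\log L}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}
\]
for all $\Omega\in L\log L(\Sph)$ with mean zero and all Schwartz $f_1,f_2$.
\end{theorem}

Since $\|\Omega\|_{L\log L}\le\|\Omega\|_{L(\log L)^\alpha}$ for $\alpha\ge1$, this contains \cite[Theorem 3]{DPS}, where $\alpha\ge1+\lambda_0$ is assumed. The proof there combines Theorem \ref{T:mult} with the Coifman--Meyer theorem and the wavelet-based decay estimates of \cite{GHH,HP}. For finite exponents, Bhojak and Shrivastava \cite{BhS} replaced the wavelets by local Fourier series. Dan and Xue \cite{DX} reached $L\log L$ for $n=1$ and $1<p_1,p_2,p<\infty$ by means of uniform bounds for bilinear Hilbert transforms, and showed that the power $1$ is optimal there. Theorem \ref{T:rough} as stated is due to Cen \cite{Cen}, who uses radially averaged square functions, translated Carleson estimates and a local Fourier decay estimate. That paper also covers multilinear operators and maximal truncations, which we do not treat.

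\medskip

What is new here is the proof. Proposition \ref{P:main} bounds a paraproduct in terms of the width of its frequency band and the distance of that band from the scale of the kernel. It is checked at the vertices and edge midpoints of the triangle of exponents, and then interpolated. A band of fixed width gives Theorem \ref{T:mult}, and long bands give Theorem \ref{T:rough}. The same proposition converts single-scale decay into decay for the sum over scales.

The ingredients have well-known sources. The treatment of paraproducts by Carleson measures goes back to Coifman and Meyer \cite{CM}, and in \cite{DPS} too the sharp powers arise by interpolation with an endpoint bound. The double decomposition of a rough kernel is due to Duoandikoetxea and Rubio de Francia \cite{DR}, and long frequency blocks are familiar from the linear theory \cite{AP,HRT}. The principle that $m$ octaves cost $m\|\Omega\|_1$, while high frequencies decay for bounded $\Omega$, is that of \cite[Proposition 2.1]{Cen}. Lemma \ref{L:four} is a form of the criteria in \cite{GHS,KMT}. Our counterexample is the one in \cite{DPS}, arranged so as to treat the three indices at once.

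\medskip

{\bf Organization of the paper.}
Section \ref{S:prelim} lists the classical tools and introduces the paraproducts, which are estimated in Section \ref{S:para}. Theorems \ref{T:mult} and \ref{T:rough} are proved in Sections \ref{S:mult} and \ref{S:rough}.

\medskip

{\bf Notation.}
Implicit constants depend only on $n$, the exponents and fixed cutoff functions. For $h$ on $\R^d$ we put $h_k=2^{kd}h(2^k\cdot)$ and $\wh h(\xi)=\int h(x)e^{-2\pi i\langle x,\xi\rangle}dx$. The dyadic cubes of side $2^{-k}$ in $\R^n$ form the family $\D_k$, and $cQ$ is the concentric dilate of $Q$. The total variation of a measure $\mu$ is $\|\mu\|_1$.

\section{Preliminaries}\label{S:prelim}

Fix a Schwartz function $\phi$ on $\R^n$ with $0\le\wh\phi\le1$, $\wh\phi(\xi)=1$ for $|\xi|\le1$ and $\wh\phi(\xi)=0$ for $|\xi|\ge2$. Let $P_kf:=\phi_k*f$. For integers $u\le v$, the symbol of $P_{k+v}-P_{k+u}$ vanishes unless $2^{k+u}<|\xi|<2^{k+v+1}$. Hence, by Plancherel's theorem,
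\begin{equation}\label{E:planch}
\sum_{k\in\Z}\|(P_{k+v}-P_{k+u})f\|_2^2\lesssim(v-u)\|f\|_2^2 .
\end{equation}

\subsection{Hardy spaces and interpolation}

An atom is a function $h$ supported in a ball $B$, with $|h|\le|B|^{-1}$ and $\int h=0$. Each $f\in H^1$ is a sum $\sum c_jh_j$ of multiples of atoms with $\sum|c_j|\lesssim\|f\|_{H^1}$. Moreover, $(H^1)^*=BMO$ and $\mathscr S_0$ is dense in $H^1$. For these facts, and for the $L^2$ bound of the Hardy--Littlewood maximal operator $M$, see \cite{St}. We also use two classical interpolation theorems.

\begin{cited}[Fefferman--Stein \cite{FS}]\label{L:FS}
If a linear operator maps $H^1$ to $L^1$ with norm $C_0$ and $L^2$ to $L^2$ with norm $C_1$, then its norm on $L^q$, $1<q<2$, is $\lesssim C_0^{1-2/q'}C_1^{2/q'}$.
\end{cited}

\begin{cited}[Riesz--Thorin, see {\cite[Section 7.2]{Gr}}]\label{L:RT}
For a trilinear form on simple functions, the logarithm of its norm on $L^{1/t_1}\times L^{1/t_2}\times L^{1/t_3}$ is a convex function of $(t_1,t_2,t_3)\in[0,1]^3$.
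\end{cited}

\subsection{Trilinear forms}

For a finite complex measure $\mu$ on $(\R^n)^3$ and $k\in\Z$, define
\[
\Lambda^k_\mu(g_1,g_2,g_3):=\int\!\!\int_{\R^n}\prod_{i=1}^3g_i(x-2^{-k}y_i)\,dx\,d\mu(y).
\]
H\"older's inequality gives $|\Lambda_\mu^k(g_1,g_2,g_3)|\le\|\mu\|_1\prod_i\|g_i\|_{p_i}$. Let $A(\mu)$ be the least constant such that
\begin{equation}\label{E:A}
|\Lambda^k_\mu(g_1,g_2,g_3)|\le A(\mu)\|g_i\|_\infty\prod_{j\ne i}\|g_j\|_2,\qquad i=1,2,3.
\end{equation}
By scaling it does not depend on $k$, and $A(\mu)\le\|\mu\|_1$. If $\mu$ is supported in the closed unit ball, then
\begin{equation}\label{E:loc}
\Lambda^k_\mu(g_1,g_2,g_3)=\sum_{Q\in\D_k}\Lambda^k_\mu(g_1\one_{5Q},g_2\one_{5Q},g_3\one_Q),
\end{equation}
and likewise with the three functions in any other order.

We identify $K\in L^1(\R^{2n})$ with the measure $K(y_1,y_2)\,dy_1dy_2\,d\delta_0(y_3)$. Then $\Lambda_K^k$ is the form dual to the $k$-th term of \eqref{E:B}. For Schwartz functions, with $\xi=(\xi_1,\xi_2)$ and $\xi_3:=-\xi_1-\xi_2$,
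\begin{equation}\label{E:fourier}
\Lambda^k_K(g_1,g_2,g_3)=\int_{\R^{2n}}\wh K(2^{-k}\xi)\,\wh{g_1}(\xi_1)\wh{g_2}(\xi_2)\wh{g_3}(\xi_3)\,d\xi .
\end{equation}

The norm $\|\Theta\|$ of a series of forms $\Theta=\sum_k\Theta^k$ is the least constant with
\[
\Big|\sum_{k\in F}\Theta^k(f_1,f_2,f_3)\Big|\le\|\Theta\|\prod_{i=1}^3\|f_i\|_{H^{p_i}}
\]
for all \emph{finite} $F\subset\Z$ and all Schwartz $f_i\in H^{p_i}$. Put $\Lambda_K:=\sum_k\Lambda_K^k$. Then $\|\Lambda_K\|$ is invariant under dyadic dilations of $K$, and it is subadditive over series of kernels that converge in $L^1$. If the series \eqref{E:B} converges pointwise, and uniformly in case $p=\infty$, then
\begin{equation}\label{E:dual}
\|\B(f_1,f_2)\|_{Y^p}\lesssim\|\Lambda_K\|\,\|f_1\|_{H^{p_1}}\|f_2\|_{H^{p_2}} .
\end{equation}
Indeed, the finite partial sums lie in $L^1\cap L^\infty$ and obey this bound by duality. It passes to the limit by Fatou's lemma, or by uniform convergence.

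\subsection{Paraproducts}

Given integers $a<b$, write $\Delta_k:=P_{k+b}-P_{k+a}$ and
\begin{multline}\label{E:Pi}
\Pi^{a,b}_\mu(f_1,f_2,f_3):=\sum_k\Big[\Lambda^k_\mu(\Delta_kf_1,\Delta_kf_2,P_{k+b}f_3)\\
+\Lambda^k_\mu(\Delta_kf_1,P_{k+a}f_2,\Delta_kf_3)+\Lambda^k_\mu(P_{k+a}f_1,\Delta_kf_2,\Delta_kf_3)\Big].
\end{multline}

\begin{lemma}\label{L:decomp}
If $K\in L^1(\R^{2n})$ and $\wh K$ is supported in $\{2^{a+3}\le|\xi|\le2^{b-1}\}$, then $\Lambda_K=\Pi_K^{a,b}$ term by term.
\end{lemma}

\begin{proof}
On the support of $\wh K$, all of $|\xi_1|,|\xi_2|,|\xi_3|$ are at most $2^b$, and no two of them are at most $2^{a+1}$. By \eqref{E:fourier}, we may therefore replace each $f_i$ in $\Lambda_K^k$ by $P_{k+b}f_i=P_{k+a}f_i+\Delta_kf_i$, and the terms containing $P_{k+a}$ at least twice vanish. The four remaining terms add up to the bracket in \eqref{E:Pi}.
\end{proof}

\section{Paraproduct estimates}\label{S:para}

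Both theorems rest on the following bound.

\begin{proposition}\label{P:main}
If $0\le a<b$ and $\mu$ is supported in the closed unit ball, then
\[
\|\Pi_\mu^{a,b}\|\lesssim\big((b-a)A(\mu)\big)^{1-\lambda_0}\big(b\|\mu\|_1\big)^{\lambda_0}.
\]
\end{proposition}

Applied to point masses, it yields an estimate with no support condition.

\begin{corollary}\label{C:main}
For all integers $a<b$ and every finite measure $\mu$,
\[
\|\Pi_\mu^{a,b}\|\lesssim(b-a)^{1-\lambda_0}\int\big(b-a+\log(e+2^a|y|)\big)^{\lambda_0}\,d|\mu|(y).
\]
\end{corollary}

\begin{proof}
As $\Pi_\mu^{a,b}=\int\Pi^{a,b}_{\delta_y}\,d\mu(y)$, we may take $\mu=\delta_y$. Let $s$ be the least integer with $s\ge-a$ and $2^s\ge|y|$, so that $0\le a+s\lesssim\log(e+2^a|y|)$. Replacing $k$ by $k+s$ turns $\Pi^{a,b}_{\delta_y}$ into $\Pi^{a+s,b+s}_{\delta_z}$ with $z=2^{-s}y$. By Proposition \ref{P:main}, its norm is $\lesssim(b-a)^{1-\lambda_0}(b+s)^{\lambda_0}$.
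\end{proof}

For the rest of this section, $0\le a<b$. Each of the functions $\psi=\phi_a$, $\phi_b$, $\phi_b-\phi_a$ then satisfies
\begin{equation}\label{E:psi}
\int_{\R^n}(1+|z|)|\psi(z)|\,dz\lesssim1,\qquad\|\nabla\psi\|_1\lesssim2^b .
\end{equation}
We first record the usual Carleson measure estimate, keeping track of $b-a$.

\begin{lemma}\label{L:carleson}
For $f\in L^\infty$ and $g\in L^2$,
\[
\sum_{k\in\Z}\sum_{Q\in\D_k}\|\Delta_kf\|_{L^2(5Q)}^2\|P_kg\|_{L^\infty(Q)}^2\lesssim(b-a)\|f\|_\infty^2\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Assume $|f|\le1$ and put $c_Q:=\|\Delta_kf\|^2_{L^2(5Q)}$ for $Q\in\D_k$. Let $R\in\D_l$. By \eqref{E:psi}, $|\Delta_k(f\one_{\R^n\setminus7R})|\lesssim2^{l-k}$ on $5R$. Applying \eqref{E:planch} to $f\one_{7R}$, we get
\[
\sum_{Q\subset R}c_Q\lesssim\sum_{k\ge l}\|\Delta_kf\|^2_{L^2(5R)}\lesssim(b-a)|R|.
\]
The dyadic cubes contained in the set $E_s:=\{(Mg)^2>s\}$ can be grouped under the maximal ones, so $\sum_{Q\subset E_s}c_Q\lesssim(b-a)|E_s|$. Since $\|P_kg\|_{L^\infty(Q)}\lesssim\inf_QMg$ for $Q\in\D_k$, the sum in the lemma is at most a constant times
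\[
\sum_Qc_Q\inf_Q(Mg)^2\le\int_0^\infty\sum_{Q\subset E_s}c_Q\,ds\lesssim(b-a)\|Mg\|_2^2\lesssim(b-a)\|g\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Permuting the three variables does not change $A(\mu)$, $\|\mu\|_1$ or $\lambda_0$. It is thus enough to bound
\[
\Pi(f_1,f_2,f_3):=\sum_{k\in F}\Lambda_\mu^k(\Delta_kf_1,\Delta_kf_2,P_{k+c}f_3),\qquad c\in\{a,b\},
\]
uniformly over finite sets $F$. Note that $\Pi$ is continuous on every product of Lebesgue spaces with H\"older exponents. Put
\[
U:=(b-a)A(\mu),\qquad V:=b\|\mu\|_1,\qquad\text{so that } U\le V.
\]
For $t=(t_1,t_2,t_3)$ with $t_i\ge0$ and $\sum t_i=1$, let $\mathcal N(t)$ be the norm of $\Pi$ on $H^{1/t_1}\times H^{1/t_2}\times H^{1/t_3}$. We must show that
\begin{equation}\label{E:goal}
\mathcal N(t)\lesssim U^{1-\max t_i}\,V^{\max t_i}.
\end{equation}

\emph{Step 1: the midpoints.} By \eqref{E:A}, the Cauchy--Schwarz inequality in $k$, and \eqref{E:planch},
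\begin{equation}\label{E:mid1}
\mathcal N(\tfrac12,\tfrac12,0)\lesssim U.
\end{equation}
Next let $\|f_1\|_\infty=\|f_2\|_2=\|f_3\|_2=1$ and write $P_{k+c}=(P_{k+c}-P_k)+P_k$. By \eqref{E:A} and \eqref{E:planch}, the first part contributes at most
\[
A(\mu)\sum_k\|\Delta_kf_1\|_\infty\|\Delta_kf_2\|_2\|(P_{k+c}-P_k)f_3\|_2\lesssim A(\mu)\sqrt{(b-a)b}\le\sqrt{UV}.
\]
For the second part we localize by \eqref{E:loc} and use \eqref{E:A} with $i=3$. It contributes at most
\[
A(\mu)\sum_k\sum_{Q\in\D_k}\|\Delta_kf_1\|_{L^2(5Q)}\|\Delta_kf_2\|_{L^2(5Q)}\|P_kf_3\|_{L^\infty(Q)}\lesssim U,
\]
by the Cauchy--Schwarz inequality, Lemma \ref{L:carleson} for $f_1,f_3$, and \eqref{E:planch} for $f_2$. The roles of $f_1$ and $f_2$ can be exchanged, so
\begin{equation}\label{E:mid2}
\mathcal N(0,\tfrac12,\tfrac12)+\mathcal N(\tfrac12,0,\tfrac12)\lesssim\sqrt{UV}.
\end{equation}

\emph{Step 2: the vertices.} Let $f_i$ be an atom for a ball $B$ of radius $r$, and let the other two functions be bounded by $1$. By the atomic decomposition, it suffices to show that $|\Pi(f_1,f_2,f_3)|\lesssim V$. Choose $j\ne i$. By Step 1, the part $f_j\one_{2B}$ contributes $\lesssim V\|f_i\|_2|2B|^{1/2}\lesssim V$. So assume that $f_j=0$ on $2B$.

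The $k$-th term of $\Pi$ is $\Lambda^k_\mu(\psi^1_k*f_1,\psi^2_k*f_2,\psi^3_k*f_3)$, where $\psi^1,\psi^2,\psi^3$ satisfy \eqref{E:psi}. As $\int f_i=0$, we have $\|\psi^i_k*f_i\|_1\lesssim\min\{1,2^{k+b}r\}$, and the term is $\lesssim\|\mu\|_1\min\{1,2^{k+b}r\}$. The same term equals $\Lambda_\nu^k(f_1,f_2,f_3)$, where
\[
\nu:=\mu*(\psi^1\otimes\psi^2\otimes\psi^3),\qquad\int|y|\,d|\nu|(y)\lesssim\|\mu\|_1 .
\]
By the supports of $f_i$ and $f_j$, only those $y$ with $|y_i-y_j|\ge2^kr$ contribute to it. Chebyshev's inequality thus gives the further bound $\lesssim\|\mu\|_1(2^kr)^{-1}$. Altogether,
\[
|\Pi(f_1,f_2,f_3)|\lesssim\|\mu\|_1\sum_{k\in\Z}\min\{1,\,2^{k+b}r,\,(2^kr)^{-1}\}\lesssim b\|\mu\|_1=V.
\]

\emph{Step 3: interpolation.} Suppose that $t_l=0$ and $1/2<t_i<1$, and let $j$ be the remaining index. Fix $f_l$ with $|f_l|\le1$. Then $\Pi=\int(Tf_i)f_j$ for a linear operator $T$. Its norm is $\lesssim V$ from $H^1$ to $L^1$, by Step 2, and $\lesssim\sqrt{UV}$ on $L^2$, by Step 1. Lemma \ref{L:FS} gives $\mathcal N(t)\lesssim U^{1-t_i}V^{t_i}$. So \eqref{E:goal} holds on the whole boundary of the triangle.

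For an interior point $t$ we use Lemma \ref{L:RT}. If some $t_i\ge1/2$, then $t$ lies between the two boundary points with the same $i$-th coordinate, and \eqref{E:goal} follows. Otherwise $t$ is the convex combination of $(0,\frac12,\frac12)$, $(\frac12,0,\frac12)$, $(\frac12,\frac12,0)$ with weights $1-2t_1$, $1-2t_2$, $1-2t_3$. The first two weights add up to $2t_3$. Hence \eqref{E:mid1} and \eqref{E:mid2} give
\[
\mathcal N(t)\lesssim(UV)^{t_3}U^{1-2t_3}=U^{1-t_3}V^{t_3},
\]
which implies \eqref{E:goal} because $U\le V$.
\end{proof}

\section{Proof of Theorem \ref{T:mult}}\label{S:mult}

\subsection{Proof of \eqref{E:mult}}

Lemma \ref{L:decomp} and Corollary \ref{C:main}, with $a=-4$ and $b=2$, give
\begin{equation}\label{E:annulus}
\|\Lambda_K\|\lesssim D_{\lambda_0}(K)\le D_\lambda(K).
\end{equation}
Since $\sum_k|\wh K(2^{-k}\xi)|\le3\|K\|_1$ and $\wh{f_1},\wh{f_2}\in L^1$, the series \eqref{E:B} converges uniformly. Now \eqref{E:mult} follows from \eqref{E:dual}.

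\subsection{Optimality of the condition $\lambda\ge\lambda_0$}

Suppose that \eqref{E:mult} holds for some $\lambda$ and all $f_1,f_2\in\mathscr S_0$. As $D_\lambda$ increases with $\lambda$ and $\lambda_0>0$, we may assume $\lambda\ge0$. Choose $l$ with $1/p_l=\lambda_0$; the other two exponents are at least $2$. Fix an integer $N\ge1$ and put $\omega_l=z_l=0\in\R^n$. For the two indices $j\ne l$, put $z_j=2^Ne_1$ and $\omega_j=\pm e_1$, one of each sign. Then $\omega:=(\omega_1,\omega_2)$ has length $1$ or $\sqrt2$.

Choose Schwartz functions $\eta$ and $g\neq0$ on $\R^n$ with $\wh\eta,\wh g\ge0$, such that $\wh\eta$ is positive exactly on $\{|\zeta|<1/100\}$ and $\wh g$ is supported in $\{0<|\zeta|<1/100\}$. Then $\int\eta^2g>0$, by Plancherel's theorem. Define $f_1,f_2,f_3\in\mathscr S_0$ by
\[
f_l:=g,\qquad \wh{f_j}(\zeta):=\sum_{k=1}^N\wh\eta(\zeta-2^k\omega_j)\,e^{2\pi i2^{-k}\langle z_j,\zeta\rangle}\quad(j\ne l).
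\]
For $j\neq l$ we have $|f_j(x)|\le\sum_{k=1}^N|\eta(x+2^{N-k}e_1)|$. Thus $\|f_j\|_1\lesssim N$ and $\|f_j\|_\infty\lesssim1$, whence $\|f_j\|_{p_j}\lesssim N^{1/p_j}$.

Take a smooth $\beta$ on $\R^{2n}$ that is supported in $\{|\xi|\le1/4\}$ and equals $1$ on $\{|\xi|\le1/8\}$. With $\xi_3=-\xi_1-\xi_2$ as before, set
\[
\wh K(\xi):=\beta(\xi-\omega)\prod_{j=1}^3e^{-2\pi i\langle z_j,\xi_j\rangle}.
\]
This is supported in $\{1/2\le|\xi|\le2\}$. Also $|K|$ is a translate of $|\beta^\vee|$ by a vector of length at most $2^{N+1}$, so $D_\lambda(K)\lesssim N^\lambda$.

Expand the product $\wh{f_1}(\xi_1)\wh{f_2}(\xi_2)\wh{f_3}(\xi_3)$. Because $\xi_1+\xi_2+\xi_3=0$, a term vanishes unless its two summation indices have a common value $k$. On the support of such a term $|2^{-k}\xi-\omega|\le1/100$. There, $\beta(2^{-s}\xi-\omega)$ equals $1$ for $s=k$ and $0$ for every other integer $s$, and for $s=k$ the exponential factors cancel. So \eqref{E:fourier} gives
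\[
\int\B(f_1,f_2)f_3=N\int\eta^2g .
\]
By duality and \eqref{E:mult}, the left side is $\lesssim CN^{\lambda}\prod_{j\ne l}N^{1/p_j}=CN^{\lambda+1-\lambda_0}$. Letting $N\to\infty$ shows that $\lambda\ge\lambda_0$. \qed

\section{Proof of Theorem \ref{T:rough}}\label{S:rough}

The hypotheses on the exponents say exactly that $\lambda_0<1$. We normalize $\|\Omega\|_{L\log L}=1$, so that $\|\Omega\|_1\le\int|\Omega|\log(e+|\Omega|)\,d\sigma\le1$.

\subsection{Decomposition of the kernel}

Choose $\rho\in C_c^\infty((\frac1{16},\frac14))$ with $\sum_k\rho(2^kr)=1$ for $r>0$, and set
\[
K(y):=\rho(|y|)\,\Omega(y/|y|)\,|y|^{-2n}.
\]
Then $\int K=0$ and $\|K\|_1\lesssim1$. Since $\Omega$ has mean zero, we may subtract $f_1(x)f_2(x)\one_{\{|y|\le1\}}$ from $f_1(x-y_1)f_2(x-y_2)$, both in the definition of $T_\Omega$ and in each term of \eqref{E:B}. The integral defining $T_\Omega$ then converges absolutely, and therefore \eqref{E:B} converges pointwise to $T_\Omega(f_1,f_2)$. By \eqref{E:dual}, it remains to prove that $\|\Lambda_K\|\lesssim1$.

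Let $\Phi$ be the analogue of $\phi$ on $\R^{2n}$ and let $\Gamma:=\Phi-\Phi_{-1}$. In $L^1$, the function $K*\Phi_j$ tends to $K$ as $j\to\infty$ and to $0$ as $j\to-\infty$. Hence
\begin{equation}\label{E:split}
K=\sum_{m\in\{4,8,16,\dots\}}K*(\Phi_{2m}-\Phi_m)+\sum_{j\le4}K*\Gamma_j
\end{equation}
in $L^1$, and it suffices to sum the norms of the corresponding forms.

\subsection{High frequencies}

The decay comes from the following single-scale bound.

\begin{lemma}\label{L:four}
If $G$ is smooth and supported in the unit ball of $\R^{2n}$, then $A(G)\lesssim\|\wh G\|_4$.
\end{lemma}

\begin{proof}
In \eqref{E:fourier}, write $\prod_i|\wh{g_i}(\xi_i)|=\prod_{i<j}|\wh{g_i}(\xi_i)\wh{g_j}(\xi_j)|^{1/2}$. The factor indexed by $i<j$ has $L^4(\R^{2n})$ norm $(\|g_i\|_2\|g_j\|_2)^{1/2}$. H\"older's inequality with four factors gives
\[
|\Lambda_G^0(g_1,g_2,g_3)|\le\|\wh G\|_4\|g_1\|_2\|g_2\|_2\|g_3\|_2 ,
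\]
which extends to all $g_i\in L^2$ by density. Apply this to each term of \eqref{E:loc}, use $\|g_3\one_Q\|_2\le\|g_3\|_\infty$ for $Q\in\D_0$, and sum by the Cauchy--Schwarz inequality. This gives \eqref{E:A} for $i=3$, and the other two cases are the same.
\end{proof}

Fix $m\in\{4,8,16,\dots\}$ and let $G:=K*(\Phi_{2m}-\Phi_m)$. Its Fourier transform is supported in $\{2^m\le|\xi|\le2^{2m+1}\}$. By Lemma \ref{L:decomp}, $\Lambda_G=\Pi_G^{a,b}$ with $a=m-3$ and $b=2m+2$.

Split $\Omega=\Omega'+\Omega''$, where $\Omega':=\Omega\one_{\{|\Omega|\le2^{m/4}\}}$, and correspondingly $K=K'+K''$ and $G=G'+G''$. No cancellation of these parts will be needed. Fix a smooth $\chi$ that is supported in the unit ball of $\R^{2n}$ and equals $1$ for $|y|\le1/2$. We write
\[
G=\chi G'+R,\qquad R:=(1-\chi)G'+G'' .
\]

We begin with $\chi G'$. Use polar coordinates, integrate by parts twice in the radius, and recall that $\sigma\{\theta:|\langle\theta,\xi\rangle|\le t\}\lesssim t/|\xi|$. This yields
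\[
|\wh{K'}(\xi)|\lesssim\|\Omega'\|_\infty\int_{\Sph}\frac{d\sigma(\theta)}{(1+|\langle\theta,\xi\rangle|)^2}\lesssim\frac{2^{m/4}}{|\xi|}.
\]
Thus $\|\wh{G'}\|_\infty\lesssim2^{-3m/4}$, while $\|\wh{G'}\|_2\lesssim\|K'\|_2\lesssim2^{m/4}$. By Lemma \ref{L:four},
\[
A(\chi G')\lesssim\|\wh\chi*\wh{G'}\|_4\lesssim\|\wh{G'}\|_\infty^{1/2}\|\wh{G'}\|_2^{1/2}\lesssim2^{-m/4}.
\]
Since $\|\chi G'\|_1\lesssim1$, Proposition \ref{P:main} gives
\begin{equation}\label{E:small}
\|\Pi^{a,b}_{\chi G'}\|\lesssim m\,2^{-(1-\lambda_0)m/4}.
\end{equation}

We turn to $R$. The kernels $K'$ and $K''$ are supported in $\{|y|\le1/4\}$. Therefore $\int(1+|y|)|G''|\,dy\lesssim\|\Omega''\|_1$, and
\[
\int_{|y|\ge1/2}(1+|y|)|G'(y)|\,dy\lesssim\|K'\|_1\int|z|\,|\Phi_{2m}(z)-\Phi_m(z)|\,dz\lesssim2^{-m}.
\]
Corollary \ref{C:main} now gives
\begin{equation}\label{E:rest}
\|\Pi_R^{a,b}\|\lesssim m\int(1+|y|)|R(y)|\,dy\lesssim m2^{-m}+m\int_{\{|\Omega|>2^{m/4}\}}|\Omega|\,d\sigma .
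\end{equation}

The powers of two below a given number $x>0$ add up to at most $2x$. Summing \eqref{E:small} and \eqref{E:rest} over $m\in\{4,8,16,\dots\}$, and using $\lambda_0<1$, we conclude that the first series in \eqref{E:split} contributes
\[
\lesssim1+\int_{\Sph}|\Omega|\log(e+|\Omega|)\,d\sigma\lesssim1 .
\]

\subsection{Low frequencies}

For $j\le4$, the kernel $K*\Gamma_j$ is a dyadic dilate of $K_{-j}*\Gamma$, whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$. Because $\int K=0$,
\[
K_{-j}*\Gamma(y)=\int_{|z|\le1/4}K(z)\big(\Gamma(y-2^jz)-\Gamma(y)\big)\,dz .
\]
The mean value theorem gives $D_1(K_{-j}*\Gamma)\lesssim2^j$, so $\|\Lambda_{K*\Gamma_j}\|\lesssim2^j$ by \eqref{E:annulus}. This is summable over $j\le4$, and Theorem \ref{T:rough} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AP} A. Al-Salman and Y. Pan, \emph{Singular integrals with rough kernels in $L\log L(S^{n-1})$}, J. London Math. Soc. (2) \textbf{66} (2002), 153--174.

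\bibitem{BaS} A. Baernstein and E. T. Sawyer, \emph{Embedding and multiplier theorems for $H^p(R^n)$}, Mem. Amer. Math. Soc. \textbf{53} (1985), no. 318.

\bibitem{BhS} A. Bhojak and S. Shrivastava, \emph{An alternate approach to bilinear rough singular integrals}, preprint, arXiv:2508.19181.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, preprint, arXiv:2612.01785.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{DX} B. Dan and Q. Xue, \emph{Endpoint criteria for one-dimensional bilinear rough singular integrals}, preprint, arXiv:2607.17207.

\bibitem{DPS} G. Dosidis, B. Park, and L. Slav\'ikov\'a, \emph{Bilinear rough singular integrals near the critical integrability via sharp Fourier multiplier criteria}, Trans. Amer. Math. Soc. (2026), arXiv:2402.15785.

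\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Gr} L. Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018), 54--78.

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. \textbf{376} (2020), 431--455.

\bibitem{Haar} A. Haar, \emph{The interplay of shifted square and maximal function estimates in the context of multilinear Fourier multipliers}, preprint, arXiv:2512.01599.

\bibitem{HP} D. He and B. Park, \emph{Improved estimates for bilinear rough singular integrals}, Math. Ann. \textbf{386} (2023), 1951--1978.

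\bibitem{HRT} T. Hyt\"onen, L. Roncal, and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. \textbf{218} (2017), 133--164.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$}, arXiv:1901.07237.

\bibitem{Se} A. Seeger, \emph{Remarks on singular convolution operators}, Studia Math. \textbf{97} (1990), 91--114.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
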